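\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newenvironment{proof}{\textit{Proof.}}{\hfill $\Box$ \\}

\begin{document}

\title{On the bend number of graphs with given maximum degree, order or interval number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An EPG representation of a graph assigns to each vertex a path on a rectangular grid, so that adjacency means sharing an edge of the grid. The bend number of a graph class is the least number of bends per path that suffices to represent all its members. Alc\'on et al.~\cite{Alcon} proved that circular-arc graphs have bend number~$3$. For graphs of maximum degree $\Delta$, Heldt, Knauer and Ueckerdt~\cite{HKU} placed the bend number between $\lceil\Delta/2\rceil$ and $\Delta$ and asked for its value. We prove that it is $\Delta/2+O(\log\Delta/\log\log\Delta)$. We also prove that the bend number of the class of $n$-vertex graphs is $n/4+O(1)$. Finally, we determine exactly the bend numbers of $k$-track graphs, of $k$-interval graphs, and of intersection graphs of unions of $k$ circular arcs. For every $k\geq 2$, they are $3k-3$, $4k-4$ and $4k-2$, respectively.
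\end{abstract}

\section{Introduction}

Consider a rectangular grid, whose horizontal and vertical lines we call \emph{rows} and \emph{columns}. An \emph{EPG representation} of a graph $G$ consists of a nontrivial simple path on the grid for each vertex, such that two paths have a grid edge in common exactly when their vertices are adjacent. Golumbic, Lipshteyn and Stern~\cite{GLS} introduced these representations and showed that one always exists. A \emph{bend} is a point where a path turns, and $G$ is a \emph{$B_k$-EPG graph} if it can be represented with at most $k$ bends on each path. The least such $k$ is the \emph{bend number} $b(G)$. The bend number of a class of graphs is the largest bend number of a member.

Much of the work on EPG graphs seeks the bend numbers of natural classes. The value is $0$ for interval graphs and $3$ for circular-arc graphs~\cite{Alcon}. It is $2$ for outerplanar graphs and at most $4$ for planar graphs~\cite{HKU-planar}, and it is $2k-1$ for graphs of degeneracy $k$~\cite{HKU}. For graphs of maximum degree $\Delta$, Biedl and Stern~\cite{BS} obtained the upper bound $2\lceil(\Delta+1)/2\rceil+1$. Heldt, Knauer and Ueckerdt~\cite{HKU} lowered it to $\Delta$, proved the lower bound $\lceil\Delta/2\rceil$, and asked for the true value (Question~1 in the arXiv version of~\cite{HKU}). To our knowledge, this gap of a factor two has not been narrowed since. Our main result is that the lower bound is asymptotically correct: every graph of maximum degree $\Delta$ satisfies
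\[
b(G)\leq \frac{\Delta}{2}+O\left(\frac{\log\Delta}{\log\log\Delta}\right).
\]

The question has a classical counterpart for the \emph{interval number} $i(G)$, the least $k$ such that $G$ is an intersection graph of unions of $k$ intervals~\cite{TH}. Griggs and West~\cite{GW} proved that $i(G)\leq\lceil(\Delta+1)/2\rceil$, and Griggs~\cite{Griggs} proved that $i(G)\leq\lceil(n+1)/4\rceil$ for graphs on $n$ vertices. The two parameters are related by
\begin{equation}\label{e:bi}
i(G)-1\leq b(G)\leq 4(i(G)-1),
\end{equation}
see~\cite{HKU}. Thus both $b(G)\leq\Delta$ and~\eqref{e:bi} give about $n$ bends for a graph on $n$ vertices. We prove that $n/4+O(1)$ bends suffice, which is best possible up to the additive constant. So in both extremal problems it costs almost nothing to require that the intervals of a vertex be the consecutive segments of one grid path.

One may then wonder whether the factor $4$ in~\eqref{e:bi} is ever needed. We show that it is: for every $k$, some graph of interval number $k$ has bend number exactly $4k-4$. The same method shows that the bend number of $k$-track graphs is $3k-3$. It also extends the theorem of Alc\'on et al.~\cite{Alcon} from one arc per vertex to any number $k\geq2$ of arcs, where the bend number turns out to be $4k-2$.

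\section{Preliminaries}

Graphs are finite and simple unless stated otherwise, and need not be connected. We write $N(v)$ for the set of neighbors of $v$, and $[m]$ for $\{1,\dots,m\}$.

A \emph{$k$-interval graph} (resp.\ \emph{$k$-arc graph}) is an intersection graph of sets each of which is a union of at most $k$ intervals of a line (resp.\ arcs of a circle). In a \emph{$k$-track graph}~\cite{GyW}, each set consists of one interval on each of $k$ disjoint lines.

We use the fact that $b(K_{m,m})=\lceil m/2\rceil$ for $m\geq3$. The upper bound is from~\cite{AS} and the lower bound from~\cite{HKU}. We also use the Lov\'asz Local Lemma (see~\cite{AlonSpencer}): if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others, and if $ep(D+1)\leq1$, then with positive probability none of the events occurs.

It is convenient to draw in the real plane, where row $j$ is the line $y=j$ and column $j$ is the line $x=j$. A \emph{curve} is a sequence of alternately horizontal and vertical \emph{segments} of positive length, each starting where the previous one ends. Two curves \emph{overlap} if they share a segment of positive length. Finitely many curves can always be moved onto a grid by an order-preserving change of coordinates. A row or column is \emph{new} if it contains no end of a segment drawn so far. A \emph{crossing} is a point interior to both a horizontal and a vertical segment.

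The following lemma allows us to draw the path of a vertex in pieces.

\begin{lem}\label{l:join}
Suppose that each vertex of $G$ is given one, two or three curves, so that two vertices are adjacent if and only if a curve of one overlaps a curve of the other. Suppose also that, for every vertex $v$:
\begin{itemize}
\item the curves of $v$ have at most $m$ segments in total, all on different lines;
\item these segments form at most $c$ crossings;
\item every row or column meets at most $w$ of these segments perpendicularly.
\end{itemize}
Then $b(G)\leq m+O(1+c+w)$.
\end{lem}

\begin{proof}
Shorten every curve slightly at both ends, so that no overlap is lost and each end moves to a new line perpendicular to its segment. Then join the curves of each vertex into a single curve. To join two ends, follow their perpendicular lines to the point where they meet or, if these lines are parallel, to a third new line. Each added segment is alone on its line, so no overlap is created.

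Each vertex now has one curve with at most $m+6$ segments, all on different lines. Hence two nonconsecutive segments can meet only in a crossing, and there are at most $c+6w+9$ crossings.

Let $z$ be a crossing. Reverse the part of the curve between its two passages through $z$. The curve now has two opposite corners at $z$. Push one of them away from $z$: take a small square with a vertex at $z$ and two sides along this corner, and replace these two sides by the other two, chosen on new lines. This removes the crossing at the cost of four bends. If the square is small enough, it affects neither the other crossings nor the represented graph. After treating all crossings, we have simple paths with at most $m+5+4(c+6w+9)$ bends.
\end{proof}

\section{Graphs of bounded degree as EPG graphs}\label{s:degree}

In the representation with $\Delta$ bends from~\cite{HKU}, an edge costs one segment to each of its ends. We will charge it to one end only. Each vertex will have a few long segments, together with a closed curve each of whose segments can run along a long segment of a neighbor.

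Let $h\geq2$ be an integer. An \emph{$h$-scheme} of $G$ consists of a sequence $K_1,\dots,K_N$ of cliques of $G$, called \emph{hosts}, and a set $A_v\subseteq[N]$ of size $2h$ for each vertex $v$. Hosts have at most three vertices, and may be empty or repeated. We say that $v$ \emph{visits} $K_j$ if $j\in A_v$. We require that every edge of $G$ be \emph{covered}: either it lies inside a host, or one of its ends visits a host containing the other end.

Write $A_v=\{r_0<\dots<r_{h-1}<c_0<\dots<c_{h-1}\}$, and read the indices modulo $h$. For a \emph{shift} $s\in\mathbb{Z}_h$, the \emph{tour} of $v$ is the closed curve with consecutive corners
\[
\dots,\ (c_{i+s},r_i),\ (c_{i+s+1},r_i),\ (c_{i+s+1},r_{i+1}),\ \dots
\]
It has $2h$ segments. The one on row $r_i$ runs between $c_{i+s}$ and $c_{i+s+1}$, and the one on column $c_j$ runs between $r_{j-s-1}$ and $r_{j-s}$. Notice that every real number lies in at most three of the $h$ intervals
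\begin{equation}\label{e:gaps}
[c_0,c_1],\ [c_1,c_2],\ \dots,\ [c_{h-2},c_{h-1}],\ [c_0,c_{h-1}],
\end{equation}
and that the same holds for the corresponding intervals between the $r_i$.

Once every vertex has a shift, the \emph{load} is the largest number of closed tour segments that lie on the same line and have a common point.

\begin{lem}\label{l:scheme}
Suppose that $G$ has an $h$-scheme and a choice of shifts with load at most $L$. If every vertex lies in at most one host, then $b(G)\leq 2h+O(L)$. If every vertex lies in at most three hosts, then $b(G)\leq 2h+O(L^2)$.
\end{lem}

\begin{proof}
Since interval graphs are perfect, we can color the tour segments on each line with $L$ colors so that segments of the same color are disjoint. Their ends are integers, so such segments are at distance at least $1$.

Choose pairwise distinct numbers $z(j,S,\gamma)$ within $1/10$ of $j$, for all $j\in[N]$, $S\subseteq K_j$ and $\gamma\in[L]$. If the tour of $v$ has a segment of color $\gamma$ on row (resp.\ column) $j$, move it to row (resp.\ column) $z(j,N(v)\cap K_j,\gamma)$, adjusting the neighboring segments. No coordinate changes by more than $1/10$, so no two tours overlap afterwards. Open each tour at a corner by slightly shortening the two segments that meet there.

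Now let $u$ be a vertex lying in some host, and let $j_1$ and $j_2$ be the smallest and the largest index of a host containing $u$. For every triple $(j,S,\gamma)$ with $u\in S$, give $u$ two \emph{host segments}:
\begin{itemize}
\item one on row $z(j,S,\gamma)$, from $x=j_1+\frac12$ to $x=N+1$;
\item one on column $z(j,S,\gamma)$, from $y=0$ to $y=j_2-\frac12$.
\end{itemize}
Join the horizontal host segments of $u$ from bottom to top into a simple curve, using vertical links alternately at the right and at the left. Following~\cite{HKU}, we call this curve a \emph{snake}. By moving the ends of the host segments by at most $1/10$, we put each link on a new line. Join the vertical host segments of $u$ into a second snake in the same way.

In a tour, every $r_i$ is smaller than every $c_j$. Hence each host segment contains all the tour segments on its line. Overlaps occur only on the rows and columns $z(j,S,\gamma)$. On such a line, the vertices of the clique $S$ overlap each other, and each vertex $v$ whose tour uses the line overlaps exactly the vertices of $S=N(v)\cap K_j$. So every overlap corresponds to an edge of $G$. Conversely, every edge is covered and therefore yields an overlap.

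It remains to check the hypotheses of Lemma~\ref{l:join}. A vertex $v$ has at most three curves, with $2h+O(L)$ segments in total. These lie on different lines, because its tour uses triples with $v\notin S$ and its host segments use triples with $v\in S$. By~\eqref{e:gaps}, a row or column meets at most three segments of the tour perpendicularly. Thus we may take $w=O(L)$, and the snakes of $v$ cross its tour $O(L)$ times. The tour crosses itself at most once, since only its longest horizontal and longest vertical segments can form a crossing. Finally, the two snakes cross each other $O(L^2)$ times. If $v$ lies in a single host $K_j$, they do not cross at all, since one lies in the region $x\geq j+0.4$ and the other in the region $x\leq j+0.1$.
\end{proof}

Whatever the order of the hosts, a random shift spreads each segment of a tour thinly along its line. This gives our main result.

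\begin{thm}\label{t:degree}
Let $G$ be a graph of maximum degree at most $\Delta$, where $\Delta\geq3$. Then
\[
b(G)\leq\frac{\Delta}{2}+O\left(\frac{\log\Delta}{\log\log\Delta}\right).
\]
Moreover, if $G$ has an orientation with all out-degrees at most $d$, where $1\leq d\leq\Delta$, then $b(G)\leq d+O(\Delta/d+\log\Delta)$.
\end{thm}

\begin{proof}
Fix an orientation with out-degrees at most $d$, and let $h=\max\{2,\lceil d/2\rceil\}\leq\Delta$. Take the one-vertex sets as hosts, and let every vertex visit its out-neighbors. Complete each $A_v$ to size $2h$ with empty hosts visited by $v$ alone, and order the hosts arbitrarily. This is an $h$-scheme in which every vertex lies in one host and every host has at most $\Delta$ visitors.

Choose the shifts independently and uniformly at random. Let $E_j$ be the event that $L$ tour segments on row $j$, or $L$ tour segments on column $j$, have a common point. This point may be taken to be an end of one of the segments. For each visitor of $K_j$ there are $h$ possible positions of such an end, so at most $h\Delta$ points need to be considered.

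Fix one of these points, say on row $j$. If the tour of $v$ uses this row, its segment there is uniformly distributed over the $h$ intervals~\eqref{e:gaps}. So it contains the point with probability at most $3/h$, independently for different $v$. The same holds for columns. Therefore
\[
\Pr(E_j)\leq h\Delta\binom{\Delta}{L}\left(\frac3h\right)^L\leq h\Delta\left(\frac{3e\Delta}{hL}\right)^L .
\]
The event $E_j$ is determined by the shifts of the visitors of $K_j$, and these vertices visit at most $(2h-1)\Delta$ other hosts. By the Local Lemma, some choice of shifts has load less than $L$ provided that
\begin{equation}\label{e:lll}
2e\Delta^4\left(\frac{3e\Delta}{hL}\right)^L\leq1 .
\end{equation}
This holds for $L\geq\max\{6e\Delta/h,\ \log_2(2e\Delta^4)\}$, so Lemma~\ref{l:scheme} gives the second statement.

For the first statement, join an additional vertex to all vertices of odd degree, and orient each component along an Euler tour. This orients $G$ with out-degrees at most $d=\lceil\Delta/2\rceil$. Now $h\geq\Delta/4$, so~\eqref{e:lll} follows from $(L/(12e))^L\geq2e\Delta^4$. This is satisfied by some $L=O(\log\Delta/\log\log\Delta)$, and we apply Lemma~\ref{l:scheme} again.
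\end{proof}

Since $b(K_{\Delta,\Delta})=\lceil\Delta/2\rceil$, the class of graphs of maximum degree $\Delta$ has bend number $\Delta/2+O(\log\Delta/\log\log\Delta)$.

The theorem also determines the bend numbers of many individual graphs asymptotically. By the next statement, $b(G)=(1+o(1))\,i(G)$ for triangle-free graphs with $\Delta=o(i(G)^2)$.

\begin{cor}\label{c:trianglefree}
If $G$ is triangle-free and has maximum degree $\Delta\geq3$, then
\[
i(G)-1\leq b(G)\leq i(G)+O\big(\Delta/i(G)+\log\Delta\big).
\]
\end{cor}

\begin{proof}
The lower bound is in~\eqref{e:bi}. Represent $G$ with $i(G)$ closed intervals per vertex. Every edge can be oriented from $u$ to $v$ so that a left endpoint of an interval of $u$ lies in an interval of $v$. No point belongs to three vertices, so all out-degrees are at most $i(G)\leq\Delta$, and Theorem~\ref{t:degree} applies.
\end{proof}

We have not determined the exact bend number of graphs of maximum degree $\Delta$. In particular, we do not know whether the error term in Theorem~\ref{t:degree} can be replaced by a constant.

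\section{Graphs on $n$ vertices as EPG graphs}\label{s:order}

In this section we reach a constant error term for graphs of given order. We first show that the load can be kept bounded when the sets $A_v$ have a simple structure. A \emph{run} is a set of consecutive integers.

\begin{lem}\label{l:runs}
Consider an $h$-scheme of a graph on $n$ vertices, with $h\geq n/8$, in which every $A_v$ is a union of at most $q$ runs. Then some choice of shifts has load at most $96q^3$.
\end{lem}

\begin{proof}
Call the tour segment between $c_j$ and $c_{j+1}$ \emph{regular} if $c_{j+1}=c_j+1$, and \emph{irregular} otherwise. Use the same terms for the segment between $r_i$ and $r_{i+1}$. A tour has at most $q$ irregular segments in each direction.

A \emph{resource} is a row, a column, or a diagonal $x-y=\delta$. A tour \emph{consumes} the rows and columns of its irregular segments, and the diagonals through its corners $(c_{i+s},r_i)$, $i\in\mathbb{Z}_h$. When $i$ increases by one, this diagonal stays the same unless one of the two segments in between is irregular. So a tour consumes at most $4q$ resources.

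For a fixed vertex, each row or column is consumed for at most $q$ shifts. Each diagonal is consumed for at most $q^2$ shifts. Indeed, if $c_j-r_i=\delta$ with $0\leq i,j<h$ and $j\equiv i+s \pmod h$, then
\[
s\equiv\delta-(c_j-j)+(r_i-i)\pmod h,
\]
and each of $c_j-j$ and $r_i-i$ takes at most $q$ values.

Let $M=32q^3$, and choose the shifts one at a time. Call a resource \emph{full} if $M$ earlier tours consume it. Fewer than $4qn/M$ resources are full, and they exclude fewer than $4q^3n/M\leq h$ shifts. So the next tour can avoid all full resources. In the end, every resource is consumed by at most $M$ tours.

A point of a given line now lies in at most $M$ irregular segments on that line. A regular segment has length $1$, and its left end (if it is horizontal) or its upper end (if it is vertical) is a corner of the form $(c_{i+s},r_i)$. Hence the tour of a regular segment through the point consumes one of at most two diagonals determined by the point and the line. The load is thus at most $3M$.
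\end{proof}

Next we construct such a scheme. As is usual for interval numbers of dense graphs, the saving comes from letting one segment meet several mutually adjacent vertices.

\begin{lem}\label{l:quarter}
Every graph on $n$ vertices has an $h$-scheme with $n/8\leq h\leq n/8+O(1)$ in which every vertex lies in at most three hosts and every $A_v$ is a union of at most eight runs.
\end{lem}

\begin{proof}
The sequence of hosts will be a concatenation of \emph{lists}, each made of pairwise disjoint cliques. We use two rules.

\emph{Inside a list} $X_0,\dots,X_{m-1}$, the vertices of each host visit the next $\lfloor m/2\rfloor$ hosts in cyclic order. This covers all edges within the union of the list.

\emph{Between lists} $X_0,\dots,X_{m-1}$ and $Y_0,\dots,Y_{m'-1}$, \emph{with ratio} $\theta\in[0,1]$, the vertices of $X_i$ visit $Y_j$ if the fractional part of $i/m+j/m'$ is less than $\theta$. Otherwise the vertices of $Y_j$ visit $X_i$. This covers all edges between the two lists. A vertex of the first list makes at most $\theta m'+1$ visits, and a vertex of the second makes at most $(1-\theta)m+1$.

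Under either rule, the hosts visited by a vertex form at most two runs. A rule involving an empty list is ignored.

Let $\mathcal{T}$ be a maximal list of disjoint triangles, let $t=|\mathcal{T}|$, and let $R$ be the triangle-free graph induced by the remaining vertices. Take a maximum matching of $R$, with edges $u_iw_i$, and let $I$ be the stable set of unmatched vertices of $R$. If both ends of a matching edge had neighbors in $I$, there would be a triangle or an augmenting path. So we may assume that no $w_i$ has a neighbor in $I$.

Take a maximal family of disjoint index pairs $\{i,j\}$ such that $u_iu_j$ or $w_iw_j$ is an edge, and let $g$ be its size. Let $\mathcal{P}$ be the list of the $2g$ matching edges involved, and let $\mathcal{Q}$ be the list of the other matching edges. By maximality, the sets
\[
U=\{u_i: u_iw_i\in\mathcal{Q}\},\qquad W=\{w_i:u_iw_i\in\mathcal{Q}\}\cup I
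\]
are stable. With $\rho=|U|+|W|$, we have $n=3t+4g+\rho$ and $|\mathcal{Q}|\leq\rho/2$. Let $\mathcal{S}$ be the list of all one-vertex subsets of $R$, beginning with those of $U$ and then those of $W$.

A last list $\mathcal{D}$ has one host for each of the $g$ pairs $\{i,j\}$. If $u_iu_j$ is an edge, this host is $\{u_i,u_j\}$. Otherwise $w_iw_j$ is an edge. As there is no augmenting path $x\,u_iw_iw_ju_j\,y$ with $x,y\in I$, one of $u_i,u_j$, say $u_j$, has at most one neighbor in $I$. In this case the host is $\{u_i\}$, and $u_j$ visits the host of $\mathcal{S}$ formed by its neighbor in $I$, if it has one. Every vertex of $I$ visits all of $\mathcal{D}$. All edges between $I$ and the vertices of $\mathcal{P}$ are now covered.

To cover the remaining edges, we apply the rules
\begin{itemize}
\item inside $\mathcal{T}$ and inside $\mathcal{P}$;
\item between $\mathcal{T}$ and $\mathcal{S}$, with ratio $1/4$;
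\item between $\mathcal{P}$ and $\mathcal{Q}$, with ratio $1/2$;
\item between the sublists of $\mathcal{S}$ given by $U$ and $W$, with ratio $|U|/\rho$.
\end{itemize}
Up to an additive constant, the number of visits made by a vertex is at most
\[
\begin{array}{ll}
t/2+(n-3t)/4 & \text{for a vertex of }\mathcal{T},\\[2pt]
3t/4+g+|\mathcal{Q}|/2 & \text{for a vertex of }\mathcal{P},\\[2pt]
3t/4+g+|U||W|/\rho & \text{for a vertex of }U\cup W.
\end{array}
\]
Each of these is at most $n/4$. Choose $h\geq\max\{2,n/8\}$ as small as possible so that no vertex makes more than $2h$ visits. Append $2h$ empty hosts, and complete each $A_v$ with an initial run of them.

Every $A_v$ consists of at most six runs from the rules, at most one run from the step involving $\mathcal{D}$, and at most one run of empty hosts. A vertex lies either in one host of $\mathcal{T}$ only, or in at most one host of each of $\mathcal{S}$, $\mathcal{P}\cup\mathcal{Q}$ and $\mathcal{D}$.
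\end{proof}

\begin{thm}\label{t:order}
The bend number of the class of graphs on $n$ vertices is $n/4+O(1)$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:runs}, the scheme of Lemma~\ref{l:quarter} admits shifts with load $O(1)$. The second part of Lemma~\ref{l:scheme} then gives $b(G)\leq 2h+O(1)=n/4+O(1)$. For $n\geq6$, a graph containing $K_{\lfloor n/2\rfloor,\lfloor n/2\rfloor}$ as an induced subgraph needs at least $\lfloor n/4\rfloor$ bends.
\end{proof}

\section{Multiple-interval and multiple-arc graphs as EPG graphs}\label{s:multiple}

We now turn to three classes whose bend numbers can be found exactly. We start with the constructions. For two tracks, the first one is essentially the construction used in~\cite{Alcon} for circular-arc graphs.

\begin{prop}\label{p:upper}
Let $k\geq2$. Every $k$-track graph is a $B_{3k-3}$-EPG graph, and every $k$-arc graph is a $B_{4k-2}$-EPG graph.
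\end{prop}

\begin{proof}
For a $k$-track graph, we may assume that the $i$-th interval $[a_i,a'_i]$ of each vertex lies in $(i,i+1)$, and that all endpoints are distinct. Draw this interval on row $i$ if $i$ is odd, and on column $i$ if $i$ is even. Join it to the next interval by two segments, which meet at $(a'_i,a_{i+1})$ if $i$ is odd and at $(a_{i+1},a'_i)$ if $i$ is even. We obtain a monotone path with $3k-3$ bends. Each joining segment is alone on its line, so the paths represent the graph.

For a $k$-arc graph, we may assume that all endpoints are distinct and, by making tiny cuts, that every vertex has exactly $k$ disjoint arcs. Cut the circle at a point that is not an endpoint, and unroll it. A set containing the cut point becomes a union of $k+1$ intervals, and any other set becomes a union of $k$ intervals. After a small perturbation, all endpoints are distinct numbers in some interval $(0,M)$.

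For a given vertex, let $[a_1,a'_1],\dots,[a_k,a'_k]$ be its first $k$ intervals, and let $[a,a']$ be its last interval, which may be the $k$-th. If the $(k+1)$-th interval of one set meets another set, then it meets the last interval of that set. So it is enough to draw the first $k$ intervals on row $0$ and the last one on column $M$. Start with the path
\[
(a_1,0),\ (a'_1,0),\ (a'_1,a'),\ (M,a'),\ (M,a),\ (a_2,a),\ (a_2,0),\ (a'_2,0).
\]
For $2\leq i<k$, continue from $(a'_i,0)$ through $(a'_i,-a'_i)$, $(a_{i+1},-a'_i)$ and $(a_{i+1},0)$ to $(a'_{i+1},0)$. This path is simple and has $6+4(k-2)=4k-2$ bends. Outside row $0$ and column $M$, every segment is alone on its line.
\end{proof}

For the lower bounds, we use Ramsey's theorem to make a representation depend only on the relative order of the endpoints. This is a standard device, and Lemma~\ref{l:linked} below is in the spirit of the canonical Ramsey theorem of Erd\H{o}s and Rado~\cite{ER}. Ordered Ramsey theory was applied to the track number by Milans, Stolee and West~\cite{MSW}.

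Fix $k\geq2$. For $Z\subseteq\mathbb{Q}$, let $\Omega(Z)$ be the set of tuples $v=(v_1<\dots<v_{2k})$ with entries in $Z$, and let $\Omega=\Omega(\mathbb{Q})$. Put
\[
I_i(v)=[v_{2i-1},v_{2i}],\qquad I(v)=I_1(v)\cup\dots\cup I_k(v),
\]
and let $\bar I(v)$ be the closure of the complement of $I(v)$ in the circle $\mathbb{R}\cup\{\infty\}$. We define a graph $G(Z)$ in three cases.
\begin{itemize}
\item \emph{Track case.} The vertex set is $\Omega(Z)$, and $v,w$ are adjacent if $I_i(v)$ meets $I_i(w)$ for some $i$.
\item \emph{Interval case.} $G(Z)$ is the intersection graph of the sets $I(v)$, $v\in\Omega(Z)$.
\item \emph{Arc case.} $G(Z)$ is the intersection graph of the sets $I(v)$ and $\bar I(v)$, $v\in\Omega(Z)$.
\end{itemize}
The vertex given by $\bar I(v)$ is denoted by $\bar v$ and called \emph{barred}. All other vertices are \emph{plain}. For finite $Z$, the graph $G(Z)$ is a $k$-track, a $k$-interval or a $k$-arc graph, respectively.

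Suppose that $G([N])$ is a $B_K$-EPG graph for every $N$. Translate each representation so that all its $x$-coordinates are smaller than all its $y$-coordinates. A path with $m\leq K+1$ segments is described by its \emph{shape}, which consists of $m$ and the direction of the first segment, and by coordinates $f_0,\dots,f_{m+1}$. Its $p$-th segment lies on the row or column $f_p$ and runs between $f_{p-1}$ and $f_{p+1}$.

Color each $Y\subseteq[N]$ of size at most $4k$ by the shapes of the paths of $G(Y)$ and by the outcomes of all comparisons between their coordinates, identifying $Y$ with $[\,|Y|\,]$ in increasing order. The number of colors does not depend on $N$. By Ramsey's theorem, for large $N$ there is a set $H$ of size $6k$ in which subsets of the same size, up to $4k$, have the same color.

We transfer these shapes and comparisons to $\Omega$: for two tuples, copy them from two tuples of $\Omega(H)$ whose entries are in the same relative order. Any three tuples have a common copy in $H$, so the comparisons are transitive. We thus obtain \emph{coordinate functions} $f_p$ for plain vertices, and $\bar f_p$ for barred vertices, from $\Omega$ to one linearly ordered set. For any two coordinate functions $f$ and $g$, the comparison of $f(v)$ with $g(w)$ depends only on the order type of the pair $(v,w)$. Since overlapping is expressed by such comparisons, these functions represent the infinite graph $G(\mathbb{Q})$.

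A pair $(v,w)$ is \emph{generic} if $v$ and $w$ have no entry in common. A \emph{swap} in a generic pair exchanges entries $v_\alpha$ and $w_\beta$ that are consecutive among all $4k$ entries. Any two generic order types are connected by a sequence of swaps.

Two coordinate functions $f$ and $g$ are \emph{linked} if there are $\alpha,\beta\in[2k]$ and $\varepsilon=\pm1$ such that, for all $v,w\in\Omega$,
\[
\varepsilon v_\alpha<\varepsilon w_\beta\ \Rightarrow\ f(v)<g(w),
\qquad
\varepsilon v_\alpha>\varepsilon w_\beta\ \Rightarrow\ f(v)>g(w).
\]
Taking $w_\beta$ between $v_\alpha$ and $v'_\alpha$, we see that $\varepsilon v_\alpha<\varepsilon v'_\alpha$ then implies $f(v)<f(v')$. Hence $f$ is not constant, and it determines both $\varepsilon$ and $\alpha$. We call $\alpha$ the \emph{key} of $f$. Being linked is symmetric, and inserting an intermediate tuple in the same way shows that it is transitive.

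\begin{lem}\label{l:linked}
Let $f$ and $g$ be coordinate functions.

\noindent $(i)$ If $f(v)=g(w)$ for some generic pair $(v,w)$, then $f$ and $g$ are constant.

\noindent $(ii)$ If a swap of $v_\alpha$ and $w_\beta$ changes the comparison of $f(v)$ with $g(w)$, then $f$ and $g$ are linked, with keys $\alpha$ and $\beta$.
\end{lem}

\begin{proof}
Call $v$ and $v'$ \emph{close} if $\max\{v_i,v'_i\}<\min\{v_{i+1},v'_{i+1}\}$ for all $i<2k$. Every order type of a close pair is realized by two arbitrarily small perturbations of any given tuple. Moreover, any two tuples are joined by a chain in which consecutive tuples are close, obtained by subdividing the straight segment between them.

$(i)$ Small perturbations of $v$ keep the order type of $(v,w)$, so $f$ takes the value $g(w)$ on all of them. Hence $f$ takes equal values on every close pair, and is constant. The same holds for $g$.

$(ii)$ The two functions are not both constant, so by $(i)$ the swap reverses a strict inequality. Of the two order types related by the swap, call \emph{first} the one with $v_\alpha<w_\beta$. Assume that $f(v)<g(w)$ for the first type and $f(v)>g(w)$ for the second. The opposite case is symmetric and gives $\varepsilon=-1$.

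Let $(v^\circ,w^\circ)$ be obtained from a pair of the first type by moving $v_\alpha$ onto $w_\beta$. Consider any order type of a close pair $(v,v')$ with $v_\alpha<v'_\alpha$, and realize it by small perturbations of $v^\circ$. Perturb $w^\circ$ to a tuple $w$ with $v_\alpha<w_\beta<v'_\alpha$. Then $(v,w)$ has the first type and $(v',w)$ the second, so $f(v)<g(w)<f(v')$. Using chains, we conclude that $f(v)<f(v')$ whenever $v_\alpha<v'_\alpha$. Likewise, $g(w)<g(w')$ whenever $w_\beta<w'_\beta$.

Finally, let $v$ and $w$ be arbitrary tuples with $v_\alpha<w_\beta$. Choose a pair $(v^*,w^*)$ of the first type with all entries strictly between $v_\alpha$ and $w_\beta$. Then $f(v)<f(v^*)<g(w^*)<g(w)$. If $v_\alpha>w_\beta$, we use the second type in the same way.
\end{proof}

We can now show that Proposition~\ref{p:upper} and the upper bound in~\eqref{e:bi} are sharp.

\begin{thm}\label{t:multiple}
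For every $k\geq2$, the bend number of $k$-track graphs is $3k-3$, the bend number of $k$-interval graphs is $4k-4$, and the bend number of $k$-arc graphs is $4k-2$.
\end{thm}

\begin{proof}
Only the lower bounds remain. Let $K$ and the coordinate functions be as above. We refer to a plain or barred segment by its position $p$ along the path, and call it \emph{fixed} if the function giving its line is constant. The \emph{ends} of $p$ are the two neighboring coordinate functions, named $p^-$ and $p^+$ so that $p^-(v)<p^+(v)$.

By Lemma~\ref{l:linked}$(i)$, two vertices whose tuples form a generic pair $(v,w)$ are adjacent if and only if they have fixed segments $p$ and $q$, respectively, on the same line and with
\begin{equation}\label{e:overlap}
p^-(v)<q^+(w)\qquad\text{and}\qquad q^-(w)<p^+(v).
\end{equation}
Together with Lemma~\ref{l:linked}$(ii)$, this has the following consequence.
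\begin{itemize}
\item[$(*)$] If a swap of $v_\alpha$ and $w_\beta$ destroys an adjacency, then the two vertices have fixed segments $p$ and $q$ on the same line, such that an end of $p$ with key $\alpha$ is linked to an end of $q$ with key $\beta$.
\end{itemize}

\begin{claim}\label{cl:type}
The two ends of a fixed plain segment are linked, and both keys lie in $\{2i-1,2i\}$ for some $i\in[k]$.
\end{claim}

Let $p$ be the segment. Take $v$ and $w$ whose intervals are disjoint and appear in the order $I_1(v),I_1(w),I_2(v),I_2(w),\dots$ These plain vertices are nonadjacent, so one of the inequalities~\eqref{e:overlap} fails for $q=p$. They cannot both fail, since otherwise $p^+(w)\leq p^-(v)<p^+(v)\leq p^-(w)$. Thus $p^-$ and $p^+$ compare differently on the generic pairs $(v,w)$ and $(w,v)$. Some swap therefore changes their comparison, and they are linked, say with keys $\alpha,\beta$ and sign $\varepsilon$.

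From $p^-(v)<p^+(v)$ we get $\varepsilon v_\alpha\leq\varepsilon v_\beta$. If $v_\alpha$ and $v_\beta$ were endpoints of different intervals, our pair would satisfy $\varepsilon v_\alpha<\varepsilon w_\beta$ and $\varepsilon w_\alpha<\varepsilon v_\beta$. Both inequalities~\eqref{e:overlap} would then hold, a contradiction. $\diamondsuit$

\medskip

We call $i$ the \emph{label} of the segment. Two fixed plain segments $p<q$ satisfy:
\begin{itemize}
\item[(a)] $q-p\geq2$, because their ends are not constant;
\item[(b)] $q-p\geq3$ if their labels differ, because the segments $p$ and $p+2$ share the end $f_{p+1}$;
\item[(c)] $q-p$ is even and at least $4$ if they lie on the same line.
\end{itemize}
Property (c) holds for any two collinear segments of a path, and so also for barred segments.

\begin{claim}\label{cl:line}
Let $i,j\in[k]$, with $i=j$ in the track case. There are fixed plain segments with labels $i$ and $j$ that lie on the same line and have linked ends. They may coincide if $i=j$.
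\end{claim}

Take a generic pair with $v_{2i-1}<w_{2j-1}<v_{2i}<w_{2j}$, in which $I_i(v)$ and $I_j(w)$ are the only two intervals that meet. Swapping $v_{2i}$ and $w_{2j-1}$ destroys the adjacency, so $(*)$ applies. $\diamondsuit$

\medskip

In the track case, all $k$ labels occur by Claim~\ref{cl:line}, and (b) gives $K\geq3(k-1)$.

Consider the other two cases. If every label occurs at least twice, then (a) gives $K\geq2(2k-1)=4k-2$, and we are done. Otherwise some label occurs on exactly one segment. By Claim~\ref{cl:line}, the line $\lambda$ of this segment carries fixed plain segments of all $k$ labels. Now (c) gives $K\geq4(k-1)$, which settles the interval case.

In the arc case, suppose for a contradiction that $K\leq4k-3$. By (c), the line $\lambda$ carries exactly $k$ fixed plain segments, one of each label, and at most $k$ fixed barred segments.

There is no other fixed plain segment. Indeed, if one came before the first or after the last of those on $\lambda$, then (a) and (c) would give $K\geq4k-2$. If one came between two consecutive segments $p<p'$ on $\lambda$, its label would differ from that of $p$ or of $p'$. Then $p'-p\geq5$ by (a) and (b), so $p'-p\geq6$ by (c), and again $K\geq4k-2$. By Claims~\ref{cl:type} and~\ref{cl:line} and transitivity, the ends of all fixed plain segments are therefore pairwise linked.

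Now let $\alpha\in[2k]$, and let $I_i(v)$ be the interval with endpoint $v_\alpha$. Take $w$ with all entries in the interior of $I_i(v)$, except for one extreme entry that lies just beyond $v_\alpha$. The vertices $\bar v$ and $w$ are adjacent, and swapping this entry with $v_\alpha$ destroys the adjacency. By $(*)$, some fixed barred segment on $\lambda$ has an end with key $\alpha$ that is linked to the ends of the fixed plain segments. There are $2k$ values of $\alpha$, and the fixed barred segments on $\lambda$ have at most $2k$ ends. Hence the ends of all fixed segments on $\lambda$, plain or barred, are pairwise linked, and in particular have the same sign $\varepsilon$.

Finally, take $v$ and $w$ with $w_{2k}<v_1$. By the definition of linking, the fixed segments of $\bar v$ on $\lambda$ all lie on one side of the fixed segments of $w$. So $\bar v$ and $w$ are nonadjacent. But $I(w)\subseteq\bar I(v)$, a contradiction. Thus $K\geq4k-2$.
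\end{proof}

Since circular-arc graphs have bend number $3$~\cite{Alcon}, the bend number of $k$-arc graphs is now known for every $k$, and $k=1$ is the only exception to the formula $4k-2$. The graphs that attain the bounds of Theorem~\ref{t:multiple} come from Ramsey's theorem and are very large. We do not know how small they can be.

\end{document}
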